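\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}

\title{A trichotomy for volume polynomials via Hodge-Riemann relations}
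\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basis counts of linear matroids, mixed volumes of segments and mixed discriminants of rank one matrices are three rules which turn every finite set of vectors in $\RR^d$ into a volume polynomial. They are joined by a continuous family of Lorentzian rules. We prove that for $d\geq 6$ they are, up to scaling, the only measurable rules obtained from nef classes on compact K\"ahler manifolds, even when arbitrary limits are allowed. Over any infinite division ring, such a rule is either ultrametric or of one of four types, which match the multiplicative group and the three kinds of elliptic curves. It follows that the numerical dimensions of nef classes can confine a ratio of their intersection numbers to a set with gaps, and that the volume polynomials with a given support can form a disconnected space. The main tool is a quantitative descent lemma with constants independent of the manifold.
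\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Hodge index theorem, the intersection numbers of nef classes are the coefficients of a Lorentzian polynomial \cite{BH}. The realization problem asks which Lorentzian polynomials are limits of polynomials of this kind; see the survey \cite{Huh}. In this paper we study the problem when the nef classes are indexed by the vectors of a vector space and vanish according to linear dependence. Over $\RR$ and $\CC$, in high enough rank and under a measurability assumption, we solve it. The answer is discrete, although the classes are real and the manifolds may vary.

We begin with two definitions. All manifolds are connected.

\begin{defn}
A \emph{K\"ahler volume polynomial} of degree $d$ is a coefficientwise limit of polynomials
\begin{equation*}
  \frac{1}{d!}\int_X (x_1\alpha_1+\dots+x_s\alpha_s)^d,
\end{equation*}
where $X$ is a compact K\"ahler manifold of dimension $d$ and the $\alpha_i\in H^{1,1}(X,\RR)$ are nef. It is a \emph{projective volume polynomial} if the manifolds can be taken projective and the $\alpha_i$ classes of nef $\QQ$-divisors.
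\end{defn}

\begin{defn}
Let $D$ be an infinite division ring, and regard $D^d$ as a right vector space with standard basis $e_1,\dots,e_d$. A \emph{volume theory} on $D^d$ is a symmetric function
\begin{equation*}
  V:(D^d\setminus 0)^d\rightarrow \RR_{\geq 0}
\end{equation*}
which is positive exactly on the bases. We call $V$ \emph{Lorentzian}, respectively \emph{K\"ahler}, if for every finite $S\subset D^d\setminus 0$,
\begin{equation*}
  f_S(x)=\sum_{I\subset S,\ |I|=d} V(I)\prod_{v\in I}x_v
\end{equation*}
is a Lorentzian polynomial, respectively a K\"ahler volume polynomial. We call $V$ and $V'$ \emph{equivalent} if $V'(v_1,\dots,v_d)=w(v_1)\cdots w(v_d)V(v_1,\dots,v_d)$ for a positive function $w$.
\end{defn}

Equivalence only rescales the variables, so it preserves both properties. Every K\"ahler theory is Lorentzian.

\subsection{Motivation}

Hu and Xiao \cite{HX} showed how much intersection theory follows from the Lorentzian property. They derived reverse Khovanskii-Teissier inequalities from it, and proved that the numerical dimensions of sums of nef classes define a polymatroid. This polymatroid records which intersection numbers vanish. It is natural to ask how strongly it constrains the nonzero ones, and whether the Hodge index theorem accounts for all the constraints.

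The basic test case is the matroid of all vectors in $\RR^d$. For $0\leq p\leq 2$ it carries the Lorentzian volume theory
\begin{equation*}
  V_p(v_1,\dots,v_d)=|\det(v_1,\dots,v_d)|^p,
\end{equation*}
where $0^0=0$. Three members of this family are classical.
\begin{itemize}
  \item $V_0$ counts bases. It is realized on compactifications of $\CC^d$.
  \item $V_1$ is the mixed volume of segments. It is realized, in the limit, on compactifications of $(\CC^*)^d$.
  \item $V_2$ is the mixed discriminant of rank one matrices. It is realized on powers of an elliptic curve.
\end{itemize}
These are also the three settings to which the sharp inequalities of \cite{HMWX} are applied. We ask whether there is a fourth.

\subsection{General principle}

Our main result says that there is not.

\begin{thrmx}\label{main}
The following statements hold.
\begin{enumerate}
  \item For $d\geq 6$, a Borel measurable volume theory on $\RR^d$ is K\"ahler if and only if it is equivalent to $V_0$, $V_1$ or $V_2$.
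  \item For $d\geq 4$, a Borel measurable volume theory on $\CC^d$ is K\"ahler if and only if it is equivalent to $V_0$ or $V_2$.
\end{enumerate}
In both cases, the Borel measurable Lorentzian theories are, up to equivalence, the $V_p$ with $0\leq p\leq 2$.
\end{thrmx}

There is a version with no regularity assumption and no topology on $D$. We write $\Det$ for the Dieudonn\'e determinant.

\begin{thrmx}\label{division}
Let $V$ be a K\"ahler volume theory on $D^d$, $d\geq 6$. Then $V$ is equivalent to $\chi\circ\Det$ for a multiplicative function $\chi:D\rightarrow\RR_{\geq 0}$, and one of the following holds:
\begin{enumerate}
  \item $\chi(x+y)\leq\max\{\chi(x),\chi(y)\}$ for all $x,y\in D$;
  \item $D$ embeds as a dense subring of $\KK$ and $\chi=|\cdot|^p$, where
  \begin{equation*}
    (\KK,p)\in\{(\RR,1),\ (\RR,2),\ (\CC,2),\ (\HH,2)\}.
  \end{equation*}
\end{enumerate}
\end{thrmx}

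The four pairs are the real endomorphism algebras, together with the degree function, of the multiplicative group and of elliptic curves with endomorphism ring of rank $1$, $2$ and $4$. The last kind exists only in positive characteristic. No group appears in the hypothesis or in the proof.

The proof has two parts. The Hodge index theorem produces the function $\chi$. The Hodge-Riemann relations in degrees two and three then make the exponent an integer, through the following inequality.

\begin{thrmx}\label{sine}
Let $\KK=\RR$ or $\CC$, let $\delta=\dim_{\RR}\KK$, and let $p>0$. If $V_p$ is a K\"ahler volume theory on $\KK^d$, then for every $2\leq k\leq d/2$,
\begin{equation*}
  \prod_{i=0}^{k-1}\sin\frac{\pi(p+\delta i)}{2}\geq 0.
\end{equation*}
\end{thrmx}

The Hodge-Riemann relations in degree $k\geq2$ cannot be applied to a volume polynomial directly. They can fail in its apolar algebra \cite[Example 6.17]{NDW}, since a class may look primitive when tested against the given nef classes without being primitive in cohomology. We show that certain classes are asymptotically primitive in the full cohomology of any approximating manifolds. This rests on an $L^2$ estimate, Proposition \ref{descent}, whose constant depends only on the dimension.

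\subsection{Applications}

The classification has consequences for finitely many nef classes. Let $S\subset\QQ^6\setminus0$ be a finite set containing $e_1,\dots,e_6$, $e_1+e_2$ and $e_1+2e_2$. Let $f$ be a polynomial in the variables $x_v$, $v\in S$, with nonnegative coefficients and with support the set of bases in $S$. Write $[a,b]$ for the coefficient of $x_ax_bx_{e_3}\cdots x_{e_6}$, and set
\begin{equation*}
  t(f)=\frac{[e_1,e_1+2e_2]\,[e_2,e_1+e_2]}{[e_2,e_1+2e_2]\,[e_1,e_1+e_2]}.
\end{equation*}
This ratio is invariant under rescaling the variables. For $V_p$ it equals $2^p$.

\begin{thrmx}\label{gap}
For every $\varepsilon>0$ there is a finite set $S$ as above such that every K\"ahler volume polynomial $f$ whose support is the set of bases in $S$ satisfies
\begin{equation*}
  t(f)<1+\varepsilon\quad\text{or}\quad |t(f)-2|<\varepsilon\quad\text{or}\quad |t(f)-4|<\varepsilon.
\end{equation*}
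\end{thrmx}

The Lorentzian polynomials with a fixed support form a connected space, whose topology is determined in \cite{BHKL}. Volume polynomials behave differently.

\begin{corx}\label{components}
There is a matroid of rank $6$, realizable over $\QQ$, such that the space of K\"ahler volume polynomials with this support has at least three connected components. The same holds for projective volume polynomials.
\end{corx}

These results do not settle the realization problem for general supports. We also do not decide which ultrametric theories are K\"ahler, or whether $(\HH,2)$ occurs; see Section \ref{sec questions}.

\subsubsection*{Related work}
The closest earlier result is the theorem of Evans and Hrushovski \cite{EH}: projective planes in the matroid of an algebraically closed field are coordinatized by endomorphisms of one-dimensional algebraic groups (see also \cite{BCD}). Its proof uses the group configuration theorem, and so needs actual rational functions and exact algebraic dependence. Neither is available for real nef classes or for limits. Theorem \ref{division} can be read as a numerical counterpart.

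Section \ref{sec lorentz} adapts known ideas. The Ptolemy inequality for Lorentzian polynomials is in \cite{BHKL}, and the passage to a function on $D$ parallels the description of valuated projective spaces by Dress and Wenzel \cite{DW}. Proposition \ref{descent} is a quantitative form, in degree one, of the descent lemma of Hodge theory (see \cite{Cat}). The link between Hodge-Riemann relations and the signs of the cosine transform, in the case $p=1$, is due to Kotrbat\'y \cite{Kot}. Other restrictions on volume polynomials beyond the Lorentzian property are studied in \cite{LX,HMWX,Zeng}.

\subsection*{Organization}
Section \ref{sec lorentz} treats Lorentzian volume theories. Section \ref{sec HR} contains the descent estimate and the proof of Theorem \ref{sine}. The other results are deduced in Section \ref{sec appl}.

\section{Lorentzian volume theories}\label{sec lorentz}

\subsection{Examples}

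We use the following facts from \cite{BH}. Partial derivatives of Lorentzian polynomials are Lorentzian. The Hessian of a Lorentzian quadratic form has at most one positive eigenvalue. Finally, raising every nonzero coefficient of a multi-affine Lorentzian polynomial to a fixed power $q\in[0,1]$ gives a Lorentzian polynomial.

\begin{lem}\label{examples}
The polynomials $f_S$ of $V_0$ and $V_2$ on $\CC^d$, and those of $V_1$ on $\RR^d$, are projective volume polynomials. For $0\leq p\leq2$, the theory $V_p$ on $\CC^d$ is Lorentzian.
\end{lem}

\begin{proof}
These constructions are standard. We may assume that $S$ spans. For $V_0$, regard the elements of $S$ as linear functions on $\CC^d$, and resolve the closure of the image of $\CC^d$ in $(\mathbb{P}^1)^S$. The projection to $d$ of the factors has degree one for a basis and degree zero otherwise.

For $V_1$, the polynomial $f_S$ is the volume of the zonotope $\sum x_v[0,v]$. Approximate the vectors by rational ones and use toric varieties \cite[Section 5.4]{Ful}.

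For $V_2$, the Cauchy-Binet formula gives $f_S=\det(\sum x_vvv^*)$. Up to a constant, this is the volume polynomial of constant semipositive forms on $(\CC/\mathbb{Z}[\mathrm{i}])^d$, and such forms are limits of rational ones. The last statement follows by taking powers of the coefficients.
\end{proof}

\subsection{From the Hodge index theorem to absolute values}

\begin{lem}\label{ptolemy}
Let $\sum V(I)\prod_{v\in I}x_v$ be a multi-affine Lorentzian polynomial of degree $d$, and let $V$ be zero on tuples with a repeated entry. Fix a $(d-2)$-tuple $u$ and put $[a,b]=V(a,b,u)$. Then
\begin{equation}\label{eq ptolemy}
  \sqrt{[a,c][b,e]}\leq\sqrt{[a,b][c,e]}+\sqrt{[a,e][b,c]}
\end{equation}
for all $a,b,c,e$.
\end{lem}

\begin{proof}
The $4\times4$ matrix of brackets of $a,b,c,e$ has zero diagonal and at most one positive eigenvalue, so its determinant is at most zero. If $A,B,C$ are the three square roots in \eqref{eq ptolemy}, this determinant equals
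\begin{equation*}
  -(A+B+C)(-A+B+C)(A-B+C)(A+B-C),
\end{equation*}
which is positive when $A>B+C$.
\end{proof}

For later use we allow values in any real closed field $R$. An \emph{absolute value} on $D$ is a multiplicative function $D\rightarrow R_{\geq0}$ which vanishes exactly at $0$ and satisfies the triangle inequality.

\begin{prop}\label{coordinates}
Let $d\geq3$, and let $V$ be a volume theory on $D^d$ with values in $R$ which satisfies \eqref{eq ptolemy}. Then $V$ is equivalent to $\chi\circ\Det$, where $\sqrt{\chi}$ is an absolute value on $D$. With $u=(e_3,\dots,e_d)$,
\begin{equation}\label{eq chi}
  \chi(x)=\frac{[e_1,e_1+e_2x]\,[e_2,e_1+e_2]}{[e_2,e_1+e_2x]\,[e_1,e_1+e_2]}.
\end{equation}
\end{prop}

\begin{proof}
Applying \eqref{eq ptolemy} twice gives
\begin{equation}\label{eq rigid}
  [c,e]=0\ \Longrightarrow\ [a,c][b,e]=[a,e][b,c].
\end{equation}
For each nonzero linear form $\lambda$, choose a basis $J$ of $\ker\lambda$ and set $h_\lambda=V(\cdot,J)$. Any two bases of $\ker\lambda$ are joined by exchanges of single vectors. So by \eqref{eq rigid}, another choice of $J$ multiplies $h_\lambda$ by a positive constant.

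Let $\lambda,\mu$ be independent. Take for $u$ a basis of $\ker\lambda\cap\ker\mu$, and complete it by $a$ to a basis of $\ker\lambda$ and by $b$ to a basis of $\ker\mu$. If $c,e$ lie outside both kernels and $\lambda(c)\mu(c)^{-1}=\lambda(e)\mu(e)^{-1}$, then $[c,e]=0$. By \eqref{eq rigid}, there is a positive function $g_{\lambda\mu}$ on $D^*$ such that, outside both kernels,
\begin{equation*}
  h_\lambda(v)/h_\mu(v)=g_{\lambda\mu}\big(\lambda(v)\mu(v)^{-1}\big).
\end{equation*}
If $\lambda,\mu,\nu$ are independent, evaluation at a vector where they take the values $xy,y,1$ gives
\begin{equation*}
  g_{\lambda\mu}(x)\,g_{\mu\nu}(y)=g_{\lambda\nu}(xy),\qquad x,y\in D^*.
\end{equation*}
Hence the three functions $g/g(1)$ coincide and are multiplicative. As $d\geq3$, it follows that $g_{\lambda\mu}/g_{\lambda\mu}(1)$ is unchanged when either form is changed, passing if necessary through a form outside the span of $\lambda$ and $\mu$. So it is a single homomorphism $\chi:D^*\rightarrow R_{>0}$. Put $\chi(0)=0$.

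The functions $h_\lambda/(\chi\circ\lambda)$, defined outside $\ker\lambda$, are therefore pairwise proportional on their common domains. Since $D$ is infinite, any three of the domains meet. So after multiplication by constants these functions glue to a positive function $w$ on $D^d\setminus0$.

Divide $V$ by $w(v_1)\cdots w(v_d)$. Now $V(\cdot,J)$ is a constant multiple of $\chi\circ\lambda$ for every basis $J$ of $\ker\lambda$. Thus $V$ is unchanged when a combination of the other arguments is added to one argument, and is multiplied by $\chi(x)$ when an argument is multiplied by $x$. By Gaussian elimination, $V$ is a constant multiple of $\chi\circ\Det$. The constant can be absorbed in $w$.

Formula \eqref{eq chi} holds because its right hand side is invariant under equivalence. Finally, \eqref{eq ptolemy} for
\begin{equation*}
  a=e_1,\quad b=e_1+e_2x,\quad c=e_1+e_2(x+y),\quad e=e_2
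\end{equation*}
is the triangle inequality for $\sqrt\chi$.
\end{proof}

\section{Hodge-Riemann relations in the limit}\label{sec HR}

\subsection{A quantitative descent lemma}

In this subsection $C$ denotes constants depending only on $d$. Let $\omega$ be a positive definite $(1,1)$ form on $\CC^d$. For a real $(j,j)$ form $\Xi$, let $|\Xi|$ be its norm with respect to $\omega$, and put
\begin{equation*}
  \tau(\Xi)=\Xi\wedge\omega^{d-j}/\omega^d.
\end{equation*}
The coefficients of a positive form are bounded by its trace. In particular, if $\Theta$ is a product of positive $(1,1)$ forms, then
\begin{equation}\label{eq trace}
  |\Theta|\leq C\tau(\Theta).
\end{equation}
We also use Alexandrov's inequality for mixed discriminants: if $\Gamma$ is a product of $d-2$ positive definite $(1,1)$ forms and $a$ is any real $(1,1)$ form, then
\begin{equation}\label{eq alex}
  \tau(a\wedge\Gamma)^2\geq\tau(a^2\wedge\Gamma)\,\tau(\Gamma).
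\end{equation}

The point of the next lemma is that $C$ does not depend on $\Theta$, which may be almost degenerate.

\begin{lem}\label{pointwise}
Let $2\leq m\leq d$, and let $\Theta$ be a product of $d-m$ positive definite $(1,1)$ forms. If $y$ is a real $(1,1)$ form with $\tau(y\wedge\Theta)=0$, then
\begin{equation*}
  |y\wedge\Theta|^2\leq -C\,\tau(\Theta)\,\tau(y^2\wedge\Theta).
\end{equation*}
\end{lem}

\begin{proof}
For an $(m,m)$ form $\Xi$ write $\langle\Xi\rangle=\Xi\wedge\Theta/\omega^d$. We scale $\Theta$ so that $\langle\omega^m\rangle=1$, and put $q=-\langle y^2\omega^{m-2}\rangle$. By \eqref{eq alex}, $q\geq0$. Let $\mathcal B$ be the set of $(1,1)$ forms $\beta$ with $\omega/3\leq\beta\leq2\omega/3$. We prove by induction on $s\leq m-1$ that
\begin{equation}\label{eq induction}
  |\langle y\,\beta_1\cdots\beta_s\,\omega^{m-1-s}\rangle|\leq C\sqrt q
  \qquad\text{for all }\beta_1,\dots,\beta_s\in\mathcal B.
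\end{equation}
For $s=0$ the left hand side is zero. Assume \eqref{eq induction} for some $s\leq m-2$, and let $N=\beta_1\cdots\beta_s\,\omega^{m-2-s}$. Then $3^{-s}\leq\langle\omega^2N\rangle\leq1$, so by \eqref{eq alex},
\begin{equation*}
  \langle y^2N\rangle\leq\langle y\omega N\rangle^2/\langle\omega^2N\rangle\leq Cq.
\end{equation*}
The same bound holds for each of the $2^s$ products obtained from $N$ by replacing some of the $\beta_i$ with $\omega-\beta_i\in\mathcal B$. These products add up to $\omega^{m-2}$. Hence we also have $-\langle y^2N\rangle\leq Cq$.

By \eqref{eq alex}, the bilinear form
\begin{equation*}
  H(a,b)=\frac{\langle a\omega N\rangle\langle b\omega N\rangle}{\langle\omega^2N\rangle}-\langle abN\rangle
\end{equation*}
is positive semidefinite. We have shown that $H(y,y)\leq Cq$, and clearly $H(\beta,\beta)\leq1$ for $\beta\in\mathcal B$. The Cauchy-Schwarz inequality gives
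\begin{equation*}
  |\langle y\beta N\rangle|\leq|H(y,\beta)|+|\langle y\omega N\rangle|\leq C\sqrt q,
\end{equation*}
which completes the induction.

The products of $m-1$ elements of $\mathcal B$ span the space of real $(m-1,m-1)$ forms, and this space is dual to the one containing $y\wedge\Theta$. In unitary coordinates for $\omega$, fix a basis consisting of such products. Then \eqref{eq induction} for $s=m-1$ gives $|y\wedge\Theta|\leq C\sqrt q$.
\end{proof}

Now let $(X,\omega)$ be a compact K\"ahler manifold of dimension $d$. For a closed form $\Xi$, let $\|[\Xi]\|$ be the least $L^2(\omega^d)$ norm of a form in its cohomology class. It is attained by the harmonic representative. If $\Gamma$ is closed, then
\begin{equation}\label{eq multiply}
  \|[\Gamma\wedge\Xi]\|\leq C\sup_X|\Gamma|\cdot\|[\Xi]\|.
\end{equation}

\begin{prop}\label{descent}
Let $2\leq m\leq d$. Let $\Theta_i$ be finitely many products of $d-m$ K\"ahler forms, and let $a_i\geq0$ be numbers with $\sum a_i\tau(\Theta_i)\leq1$ on $X$. Let $y_i$ be closed real $(1,1)$ forms with $\int_Xy_i\wedge\Theta_i\wedge\omega^{m-1}=0$. Then
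\begin{equation*}
  \Big\|\Big[\sum_i a_i\,y_i\wedge\Theta_i\Big]\Big\|^2\leq-C\sum_ia_i\int_Xy_i^2\wedge\Theta_i\wedge\omega^{m-2}.
\end{equation*}
\end{prop}

\begin{proof}
The form $\Theta_i\wedge\omega^{m-1}$ is closed and positive definite. So the operator $\varphi\mapsto dd^c\varphi\wedge\Theta_i\wedge\omega^{m-1}$ is elliptic and self-adjoint, and its range consists of the top degree forms of integral zero. After adding a suitable $dd^c\varphi_i$ to $y_i$, which changes neither side of the inequality, we have $\tau(y_i\wedge\Theta_i)=0$ at every point. By Lemma \ref{pointwise} and the Cauchy-Schwarz inequality,
\begin{equation*}
  \Big|\sum_ia_i\,y_i\wedge\Theta_i\Big|^2\leq C\Big(\sum_ia_i\tau(\Theta_i)\Big)\Big(-\sum_ia_i\tau(y_i^2\wedge\Theta_i)\Big).
\end{equation*}
Now integrate over $X$.
\end{proof}

\subsection{An inequality on the Grassmannian}

Let $\KK=\RR$ or $\CC$, and $\delta=\dim_\RR\KK$. Grassmannians and unit spheres carry their invariant probability measures. For $E,E'\in\Gr_k(\KK^{2k})$, let $[E,E']$ be the absolute value of the determinant formed from orthonormal bases of $E$ and $E'$.

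\begin{thrm}\label{grassmann}
Let $p>0$ and $2\leq k\leq d/2$, and assume that $V_p$ is a K\"ahler volume theory on $\KK^d$. Let $\psi$ be a continuous real function on $\Gr_k(\KK^{2k})$ such that
\begin{equation}\label{eq radon}
  \int_{\Gr_k(F)}\psi(E)\,dE=0\qquad\text{for all }F\in\Gr_{k+1}(\KK^{2k}).
\end{equation}
Then
\begin{equation*}
  (-1)^k\iint\psi(E)\psi(E')[E,E']^p\,dE\,dE'\geq0.
\end{equation*}
\end{thrm}

\begin{proof}
Constants in this proof do not depend on the index $n$ introduced below.

\smallskip
\noindent\emph{Step 1: the approximating manifolds.}
Let $P$ be the unit sphere of $\KK^{2k}\subset\KK^d$, with invariant measure $\sigma$. Choose probability measures $\sigma_n$ with finite supports $S_n\subset P$ which converge weakly to $\sigma$. Put $r=d-2k$.

Apply the hypothesis to $S_n\cup\{e_{2k+1},\dots,e_d\}$, and add a small K\"ahler class to each nef class. We obtain a compact K\"ahler manifold $X_n$ of dimension $d$, with K\"ahler forms $\omega_v$ attached to the $v\in S_n$ and $\theta_1,\dots,\theta_r$ attached to $e_{2k+1},\dots,e_d$. The integral of any product of $d$ of these forms, repetitions allowed, differs by at most $1/n$ from $|\det|^p$ of the corresponding vectors. This determinant is zero unless every $\theta_i$ occurs exactly once. We give $X_n$ the metric
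\begin{equation*}
  \omega=\omega_0+\theta_1+\dots+\theta_r,\qquad\omega_0=\int\omega_v\,d\sigma_n(v).
\end{equation*}

For $v=(v_1,\dots,v_j)\in P^j$ put $|v|=|v_1\wedge\dots\wedge v_j|$, and for $v\in S_n^j$ put $\Theta_v=\omega_{v_1}\wedge\dots\wedge\omega_{v_j}$. Since $p>0$, the function $|\det|^p$ is uniformly continuous on $P^{2k}$. Expanding $\omega^{d-j}$, we get for $0\leq j\leq2k$, uniformly in $v$,
\begin{equation}\label{eq mass}
\begin{split}
  \int_{X_n}\Theta_v\wedge\omega^{d-j}
  &=\frac{(d-j)!}{(2k-j)!}\int|\det(v,w)|^p\,d\sigma^{2k-j}(w)+o(1)\\
  &=c_j|v|^p+o(1),
\end{split}
\end{equation}
with $c_j>0$. In particular, the volumes of the $X_n$ are bounded.

For a continuous real function $\Phi$ on $P^j$, consider the closed form
\begin{equation*}
  \Omega_n(\Phi)=\int\Phi(v)\,\Theta_v\,d\sigma_n^j(v).
\end{equation*}
We have $\int\tau(\Theta_v)\,d\sigma_n^j=\tau(\omega_0^j)\leq1$. So \eqref{eq trace} and the Cauchy-Schwarz inequality give the pointwise bound
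\begin{equation}\label{eq pointwise}
  |\Omega_n(\Phi)|^2\leq C\int\Phi(v)^2\tau(\Theta_v)\,d\sigma_n^j(v)\leq C\sup\Phi^2.
\end{equation}
Let $\nu=|v|^p\sigma^{k+1}$, a measure on $P^{k+1}$. By \eqref{eq mass} and \eqref{eq pointwise},
\begin{equation}\label{eq L2}
  \limsup_{n\to\infty}\|[\Omega_n(\Phi)]\|\leq C\|\Phi\|_{L^2(\nu)}
  \qquad\text{for }\Phi\in C^0(P^{k+1}).
\end{equation}
Let $\cN$ be the space of $\Phi\in C^0(P^{k+1})$ with $\|[\Omega_n(\Phi)]\|\rightarrow0$. It is invariant under permutations of the variables. By \eqref{eq L2}, it contains every continuous function in its $L^2(\nu)$ closure.

\smallskip
\noindent\emph{Step 2: numerical relations hold in cohomology.}
Write points of $P^{k+1}$ as $(u,w)$ with $u\in P^k$ and $w\in P$. Let $U\subset P^{k+1}$ be the open set of independent tuples. We claim that a function $\Phi\in C_c^0(U)$ lies in $\cN$ if
\begin{equation}\label{eq relation}
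  \int\Phi(u,w)\,|\det(u,w,w')|^p\,d\sigma(w)=0
  \qquad\text{for all }u\in P^k,\ w'\in P^{k-1}.
\end{equation}

Put $m=d-k\geq2$ and $y_u=\int\Phi(u,w)\,\omega_w\,d\sigma_n(w)$. Expand all factors other than $\Theta_u$ and one copy of $y_u$. Then \eqref{eq relation} gives, uniformly in $u\in S_n^k$,
\begin{equation*}
  \int_{X_n}y_u\wedge\Theta_u\wedge\omega^{m-1}=o(1),\qquad
  \int_{X_n}y_u^2\wedge\Theta_u\wedge\omega^{m-2}=o(1).
\end{equation*}
Define $b_u\in\RR$ by $\int_{X_n}(y_u-b_u\omega)\wedge\Theta_u\wedge\omega^{m-1}=0$. The form $y_u$ is zero when $|u|$ is small, so $b_u=o(1)$ uniformly by \eqref{eq mass}. Now
\begin{equation*}
  \Omega_n(\Phi)=\int(y_u-b_u\omega)\wedge\Theta_u\,d\sigma_n^k(u)+\omega\wedge\int b_u\Theta_u\,d\sigma_n^k(u).
\end{equation*}
The class of the first term has norm $o(1)$ by Proposition \ref{descent}. The second term tends to zero uniformly by \eqref{eq trace}. This proves the claim.

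\smallskip
\noindent\emph{Step 3: only the span matters.}
We claim that a continuous function on $P^{k+1}$ lies in $\cN$ if it is orthogonal in $L^2(\nu)$ to all functions of $F=\Span v$.

By the Blaschke-Petkantschin formula,
\begin{equation}\label{eq BP}
  \nu=c\int_{\Gr_{k+1}(\KK^{2k})}|v|^{p+\delta(k-1)}\,\sigma_F^{k+1}\,dF,
\end{equation}
where $\sigma_F$ is the invariant measure on the unit sphere of $F$ and $c>0$. Let $\Pi_i$ be the orthogonal projection of $L^2(\nu)$ onto the functions of $F$ and of the $v_l$ with $l\neq i$. Write $\Pi=\Pi_{k+1}$. If $\rho$ denotes the distance from $w$ to $\Span u$, then
\begin{equation*}
  \Pi\Psi(u,F)=c'\int\Psi(u,w)\,\rho^{p+\delta(k-1)}\,d\sigma_F(w)
\end{equation*}
with a constant $c'>0$. Choose a continuous function $\kappa$ on $[0,1]$ which vanishes near $0$, scaled so that the constant $\Pi(\kappa(\rho))$ equals $1$.

For $\Psi\in C_c^0(U)$, the function $\Phi=\Psi-\kappa(\rho)\,\Pi\Psi$ belongs to $C^0_c(U)$ and satisfies $\Pi\Phi=0$. For fixed $w'$, the quotient $|\det(v,w')|^p/|v|^p$ is a bounded function of $F$. Hence \eqref{eq relation} holds for almost all $u$, and by continuity for all $u$. So $\Phi\in\cN$ by Step 2. Since $C^0_c(U)$ is dense in $L^2(\nu)$, these functions $\Phi$ are dense in $\ker\Pi$.

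By symmetry, the closure of $\cN$ contains $\ker\Pi_i$ for every $i$. Thus a function $g$ orthogonal to $\cN$ satisfies $\Pi_ig=g$ for all $i$. By \eqref{eq BP}, the conditional measure given $F$ has the same null sets as the product measure $\sigma_F^{k+1}$. A function on a product space which is almost everywhere independent of each variable is almost everywhere constant. So $g$ is a function of $F$, and the claim follows.

\smallskip
\noindent\emph{Step 4: an asymptotically primitive class.}
Define $\Phi_0(u)=|u|\,\psi(\Span u)$ on $P^k$, with value zero on dependent tuples. This function is continuous. Put $z_n=\Omega_n(\Phi_0)$. Then
\begin{equation*}
  z_n\wedge\omega_0=\Omega_n(\Phi),\qquad\Phi(u,w)=\Phi_0(u).
\end{equation*}
The function $|u|$ and the conditional measure in \eqref{eq BP} are invariant under the $\KK$-linear isometries of $F$. So the conditional mean of $\Phi$ given $F$ is a multiple of the integral in \eqref{eq radon}, and vanishes. By Step 3,
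\begin{equation*}
  \|[z_n\wedge\omega_0]\|\rightarrow0.
\end{equation*}
Since $\theta_i\leq\omega$, we also get from \eqref{eq trace} that
\begin{equation*}
  \|[\theta_i^2]\|^2\leq C\int_{X_n}\theta_i^2\wedge\omega^{d-2}\rightarrow0.
\end{equation*}
Every monomial of degree $r+1$ in $\omega_0,\theta_1,\dots,\theta_r$ is divisible by $\omega_0$ or by some $\theta_i^2$. The forms $\omega_0$, $\theta_i$ and $z_n$ are uniformly bounded, the last by \eqref{eq pointwise}. So \eqref{eq multiply} gives
\begin{equation}\label{eq primitive}
  \|[z_n\wedge\omega^{r+1}]\|\rightarrow0.
\end{equation}

Write the harmonic representative of $[z_n]$ as $\zeta_n+\omega\wedge\eta_n$, with $\zeta_n$ primitive. The harmonic representative of the class in \eqref{eq primitive} is $\omega^{r+2}\wedge\eta_n$. Multiplication by $\omega^{r+2}$ is injective on $(k-1,k-1)$ forms at each point, with a lower bound depending only on $d$. Hence $\|\eta_n\|_{L^2}\rightarrow0$. The Hodge-Riemann relation says that $(-1)^k\zeta_n^2\wedge\omega^r\geq0$. Therefore
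\begin{equation*}
  (-1)^k\int_{X_n}z_n^2\wedge\omega^r\geq(-1)^k\int_{X_n}\eta_n^2\wedge\omega^{r+2}=o(1).
\end{equation*}
On the other hand, by Step 1,
\begin{equation*}
  \int_{X_n}z_n^2\wedge\omega^r\longrightarrow r!\iint\Phi_0(u)\Phi_0(u')\,|\det(u,u')|^p\,d\sigma^k(u)\,d\sigma^k(u').
\end{equation*}
We have $|\det(u,u')|=|u|\,|u'|\,[\Span u,\Span u']$. Under $\sigma^k$, the span of $u$ is uniformly distributed and independent of $|u|$. So the limit is a positive multiple of the integral in the statement.
\end{proof}

\subsection{The sign of the determinantal kernel}

On the space $M_k(\KK)$ of $k\times k$ matrices we use the Fourier transform
\begin{equation*}
  \widehat\phi(Z)=\int\phi(A)\,e^{-2\pi\mathrm{i}\operatorname{Re}\tr(Z^*A)}\,dA.
\end{equation*}
We need the following case of the local functional equation for matrix algebras \cite{Stein,GJ}. If $\phi$ is a Schwartz function, $\widehat\phi$ has compact support in $\GL_k(\KK)$, and $p>0$, then
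\begin{equation}\label{eq functional}
  \int\phi(A)\,|\det A|^p\,dA=\gamma(p)\int\widehat\phi(Z)\,|\det Z|^{-p-\delta k}\,dZ,
\end{equation}
where
\begin{equation*}
  \gamma(p)=\pi^{-kp-\delta k^2/2}\prod_{i=0}^{k-1}\frac{\Gamma\big((p+\delta i+\delta)/2\big)}{\Gamma\big(-(p+\delta i)/2\big)}.
\end{equation*}
Here $|\cdot|$ is the usual modulus, also for $\KK=\CC$. The normalization of $\gamma$ can be checked on the Gaussian, to which the meromorphic continuation of \eqref{eq functional} applies:
\begin{equation*}
  \int e^{-\pi\tr A^*A}\,|\det A|^s\,dA=\pi^{-ks/2}\prod_{j=1}^k\frac{\Gamma((s+\delta j)/2)}{\Gamma(\delta j/2)}.
\end{equation*}

\begin{proof}[Proof of Theorem \ref{sine}]
For $A\in M_k(\KK)$, let $E_A=\{(x,Ax)\}\subset\KK^k\oplus\KK^k$ and $\Delta(A)=\det(I+A^*A)$. The $E_A$ form an open subset of full measure in $\Gr_k(\KK^{2k})$, on which
\begin{equation}\label{eq chart}
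  dE=c\,\Delta(A)^{-\delta k}\,dA,\qquad[E_A,E_B]=\frac{|\det(A-B)|}{\sqrt{\Delta(A)\Delta(B)}}.
\end{equation}
Let $h\neq0$ be a real Schwartz function such that $\widehat h$ has compact support in $\GL_k(\KK)$. Define
\begin{equation*}
  \psi(E_A)=h(A)\,\Delta(A)^{\delta(k+1)/2},
\end{equation*}
and set $\psi=0$ outside the chart. Then $\psi$ is continuous.

We verify \eqref{eq radon}. If $F$ does not project onto the first summand $\KK^k$, then $\psi$ vanishes on $\Gr_k(F)$. Otherwise $F=E_{A_0}\oplus\KK\,(0,y)$ with $y\neq0$. Almost every hyperplane of $F$ is then $E_A$ for a unique $A\in A_0+L$, where $L=\{y\xi^{T}:\xi\in\KK^k\}$.

As $A$ runs over $A_0+L$, the Pl\"ucker vector $\bigwedge_i(e_i,Ae_i)$ gives an affine parametrization of a hyperplane in $\bigwedge^kF\cong\KK^{k+1}$ which misses the origin. Its norm is $\Delta(A)^{1/2}$. In such a chart, the invariant measure of the projective space $\Gr_k(F)$ has density proportional to the norm raised to the power $-\delta(k+1)$. So the integral in \eqref{eq radon} is a multiple of $\int_{A_0+L}h$. The orthogonal complement $L^\perp=\{Z:y^*Z=0\}$ consists of singular matrices, so $\widehat h$ vanishes on it. By Fourier inversion, $\int_{A_0+L}h=0$.

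Theorem \ref{grassmann} and \eqref{eq chart} now give
\begin{equation*}
  (-1)^k\iint\frac{h(A)h(B)\,|\det(A-B)|^p}{(\Delta(A)\Delta(B))^{(p+\delta(k-1))/2}}\,dA\,dB\geq0.
\end{equation*}
The same holds for $h(\lambda\,\cdot)$ with any $\lambda>0$. Rescale the variables and let $\lambda\rightarrow\infty$. Since $\Delta\geq1$ and $\Delta(0)=1$, dominated convergence yields
\begin{equation*}
  (-1)^k\iint h(A)h(B)\,|\det(A-B)|^p\,dA\,dB\geq0.
\end{equation*}
Apply \eqref{eq functional} to $\phi(A)=\int h(A+B)h(B)\,dB$, whose Fourier transform is $|\widehat h|^2$. We obtain $(-1)^k\gamma(p)\geq0$. The theorem follows from the identity
\begin{equation*}
  -\frac{1}{\Gamma(-x)}=\frac{\Gamma(1+x)}{\pi}\sin\pi x.\qedhere
\end{equation*}
\end{proof}

\section{Applications to the realization problem}\label{sec appl}

\subsection{Classification}

\begin{prop}\label{exponents}
Let $0<p\leq2$, and assume that $V_p$ is a K\"ahler volume theory on $\KK^d$.
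\begin{enumerate}
  \item If $\KK=\CC$ and $d\geq4$, then $p=2$.
  \item If $\KK=\RR$ and $d\geq4$, then $p\leq1$ or $p=2$.
  \item If $\KK=\RR$ and $d\geq6$, then $p=1$ or $p=2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(\delta,k)=(2,2)$, $(1,2)$ and $(1,3)$, Theorem \ref{sine} reads
\begin{equation*}
  -\sin^2\frac{\pi p}{2}\geq0,\qquad
  \sin\frac{\pi p}{2}\cos\frac{\pi p}{2}\geq0,\qquad
  -\sin^2\frac{\pi p}{2}\cos\frac{\pi p}{2}\geq0.
\end{equation*}
These exclude $0<p<2$, $1<p<2$ and $0<p<1$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be a Borel measurable Lorentzian theory on $\KK^d$. By Lemma \ref{ptolemy} and Proposition \ref{coordinates}, it is equivalent to $\chi\circ\det$. By \eqref{eq chi}, the homomorphism $\chi:\KK^*\rightarrow\RR_{>0}$ is measurable, hence continuous. So $\chi=|\cdot|^p$ for some real $p$. The triangle inequality for $\sqrt\chi$ gives $\chi(2)\leq4$. It also gives $\sqrt{\chi(x)}\leq1+\sqrt{\chi(x-1)}$, so $\chi$ is bounded near $0$. Thus $0\leq p\leq2$. The theorem now follows from Proposition \ref{exponents} and Lemma \ref{examples}.
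\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
Let $\chi$ be given by Proposition \ref{coordinates}. We use Ostrowski's theorem for division rings \cite[Chapter VI, \S6.4]{Bou}: a real absolute value on $D$ is either ultrametric, or the restriction of $|\cdot|^s$, $0<s\leq1$, under an embedding of $D$ as a dense subring of $\KK\in\{\RR,\CC,\HH\}$.

Consider the second case for $\sqrt\chi$, and put $p=2s$. The function $|\Det|^p$ is continuous on $M_d(\KK)$, and the set of K\"ahler volume polynomials is closed. So $|\Det|^p$ is a K\"ahler volume theory on $\KK^d$. If $\KK=\RR$, then $p\in\{1,2\}$ by Proposition \ref{exponents}. Otherwise the theory restricts to $V_p$ on $\CC^d\subset\KK^d$, and $p=2$.
\end{proof}

\subsection{Gaps for finite configurations}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that the statement fails for some $\varepsilon>0$. Let $S_1\subset S_2\subset\cdots$ be finite sets which exhaust $\QQ^6\setminus0$ and contain the vectors in the definition of $t$. Let $f_n$ be a counterexample for $S_n$.

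Fix a nonprincipal ultrafilter on $\mathbb N$, and let $R$ be the corresponding ultrapower of $\RR$. It is a real closed field. The coefficients of the $f_n$ define a volume theory $V$ on $\QQ^6$ with values in $R$, which satisfies \eqref{eq ptolemy} by Lemma \ref{ptolemy}. By Proposition \ref{coordinates},
\begin{equation*}
  V(v_1,\dots,v_6)=w(v_1)\cdots w(v_6)\,\chi(\det(v_1,\dots,v_6)).
\end{equation*}
By \eqref{eq chi}, $\chi(2)$ is represented by the sequence $t(f_n)$. In particular $\chi(2)\geq1+\varepsilon$.

For an integer $m\geq2$, the triangle inequality gives $\chi(m)\leq m^2$. If $\chi(m)\leq1$, then writing $2^a$ in base $m$ would give $\chi(2)^{a/2}\leq(a+1)m$ for all $a\in\mathbb N$, which is false. So $1<\chi(m)\leq m^2$. It follows that every $\chi(x)$, $x\in\QQ^*$, has a finite nonzero standard part. The standard part of $\sqrt\chi$ is then an archimedean absolute value on $\QQ$. Hence the standard part of $\chi$ is $|\cdot|^p$ with $0<p\leq2$. The number $2^p$ is the limit of $t(f_n)$ along the ultrafilter, so $p\notin\{1,2\}$.

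Represent each $w(v)$ by a sequence of positive numbers $w_n(v)$. Given a finite set $S\subset\QQ^6\setminus0$, set the variables outside $S$ equal to zero in $f_n$, and replace $x_v$ by $x_v/w_n(v)$ for $v\in S$. The resulting K\"ahler volume polynomials converge along the ultrafilter to the polynomial $f_S$ of $V_p$. So $V_p$ is a K\"ahler volume theory on $\QQ^6$, and by continuity on $\RR^6$. This contradicts Proposition \ref{exponents}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{components}]
Take the matroid of the set $S$ given by Theorem \ref{gap} for $\varepsilon=1/4$. On either space of volume polynomials the function $t$ is continuous and omits the values $3/2$ and $3$. By Lemma \ref{examples}, it takes the values $1$, $2$ and $4$.
\end{proof}

\subsection{Remaining cases}\label{sec questions}

The proof of Theorem \ref{gap} is not effective, and it needs dimension six. The smallest matroid on which the invariant $t$ takes the three values above has rank three.

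\begin{ques}
In the basis generating polynomial of the non-Fano matroid, give weight $t>0$ to the basis which is a line of the Fano plane. The resulting cubic is a projective volume polynomial for $t=1,2,4$. Is it a K\"ahler volume polynomial for any other $t$?
\end{ques}

\begin{ques}
Is the theory $|\Det|^2$ on $\HH^d$ K\"ahler for some $d\geq3$? Is there a K\"ahler volume theory with $d\geq3$ for which $\chi$ is ultrametric and nontrivial?
\end{ques}

\end{document}
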